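\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{sdefinitions}[theorem]{Some definitions}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mA}{\mathscr{A}}
\newcommand{\W}{\mathscr{WAP}}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Arens irregularities of $A_p(G)$]{Lacunary sets and the Arens irregularities of the Fig\`a-Talamanca--Herz algebras}
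\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Arens product, topological centre, strongly Arens irregular, extremely non-Arens regular, weak sequential completeness, Fig\`a-Talamanca--Herz algebra, Sidon set}
\subjclass[2020]{Primary 43A15, 46H05; Secondary 43A22, 43A46, 46B03}

\begin{abstract}
The Fourier algebra of a locally compact abelian group is weakly sequentially complete and strongly Arens irregular. We show that both properties can fail for the Fig\`a-Talamanca--Herz algebra $A_p(G)$, $p\neq2$, and we determine when they do. For an infinite, second countable, locally compact abelian group $G$, the algebra $A_p(G)$ is
\begin{enumerate}
\item weakly sequentially complete if and only if $G$ is compact,
\item strongly Arens irregular if and only if $G$ is not discrete,
\item always extremely non-Arens regular, in the isomorphic sense of Filali and Galindo.
\end{enumerate}
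Each implication is also proved for a class of non-abelian groups. The negative results come from one inequality: for $p\neq 2$, the kernel of a convolution operator on $\ell^p(G)$ is absolutely summable on every Sidon set.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mA$ be a commutative Banach algebra. Arens \cite{arens} extended its product to $\mA^{**}$ through the formulas
\[
\la u\cdot T,v\ra=\la T,uv\ra,\qquad \la\Psi\sq T,u\ra=\la\Psi,u\cdot T\ra,\qquad \la\Phi\sq\Psi,T\ra=\la\Phi,\Psi\sq T\ra,
\]
where $u,v\in\mA$, $T\in\mA^*$ and $\Phi,\Psi\in\mA^{**}$. The second Arens product is here the opposite of $\sq$, so $\mA$ is \emph{Arens regular} exactly when $\sq$ is commutative.

The failure of regularity can be measured on either side of the duality. In $\mA^*$ one considers the space $\W(\mA)$ of weakly almost periodic functionals. These are the functionals $T$ for which the two iterated limits of $\la T,u_nv_m\ra$ along ultrafilters agree whenever $(u_n)$ and $(v_m)$ are bounded \cite{pym}. Granirer \cite{granirer} called $\mA$ \emph{extremely non-Arens regular} (enAr) when $\mA^*$ is a quotient of a closed subspace of $\mA^*/\W(\mA)$. In $\mA^{**}$ one considers the topological centre $Z(\mA^{**})$, which in the commutative case is the algebraic centre. Following Dales and Lau \cite{dales-lau}, $\mA$ is \emph{strongly Arens irregular} (sAir) when $Z(\mA^{**})=\mA$.

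For the Fourier algebra $A(G)$ both notions have a long history. Extreme non-Arens regularity was proved for large classes of groups by Granirer \cite{granirer}, Hu \cite{hu}, and Filali and Galindo \cite{FG1,FG2}. Lau and Losert \cite{LL} proved that $A(G)$ is sAir when $G$ is abelian, when $G$ is discrete and amenable, and when $G$ is second countable and amenable with $\overline{[G,G]}$ not open.

This theory depends on $A(G)$ being the predual of a von Neumann algebra. That fact supplies the orthogonal support projections of \cite{FG2}, and it makes $A(G)$ weakly sequentially complete. The latter property is the main hypothesis of several general irregularity theorems \cite{BLP,ulger,EFG}. For example, Baker, Lau and Pym \cite{BLP} showed that a weakly sequentially complete algebra is sAir if it has a sequential bounded approximate identity and is an ideal in its second dual.

The Fig\`a-Talamanca--Herz algebra $A_p(G)$ is obtained by replacing $L^2(G)$ with $L^p(G)$ in the definition of $A(G)$, and much less is known about it. Forrest \cite{forrest} proved that it can be Arens regular only when $G$ is discrete. For non-discrete groups, irregularity in Granirer's sense is studied in \cite{granirer2,FG1}. Whether $A_p(G)$ is weakly sequentially complete for $p\ne2$ is an old question; see \cite{LP,LU} for the Banach space geometry of these algebras. To our knowledge it had been answered only for compact metrizable abelian groups, positively, by Lust-Piquard \cite{LP}. A positive answer for $\Z$ would make $A_p(\Z)$ sAir, by \cite{BLP}. We know of no earlier result that decides whether $A_p(\Z)$, $A_p(\T)$ or $A_p(\R)$ is sAir.

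We settle these questions for all second countable abelian groups. For $p\neq2$, the algebra $A_p(\Z)$ has $c_0$ as a direct summand, so it is neither weakly sequentially complete nor sAir. The algebra $A_p(\R)$ also contains $c_0$, but it is sAir.

\section{Outline of the paper}

We use the following strengthening of Granirer's notion, due to Filali and Galindo \cite{FG2}.

\begin{definition}
A Banach algebra $\mA$ is \emph{$r$-enAr} if there is a linear isomorphism $\mathcal E$ of $\mA^*$ onto a subspace of $\mA^*/\W(\mA)$ with $\|\mathcal E\|\,\|\mathcal E^{-1}\|=r$.
\end{definition}

For abelian groups our results read as follows.

\begin{theorem}\label{main}
Let $1<p<\infty$, $p\neq2$, and let $G$ be an infinite, second countable, locally compact abelian group.
\begin{enumerate}
\item $A_p(G)$ is weakly sequentially complete if and only if $G$ is compact.
\item $A_p(G)$ is sAir if and only if $G$ is not discrete.
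\item For every $\varepsilon>0$, $A_p(G)$ is $r$-enAr for some $r\le1+\varepsilon$.
\end{enumerate}
\end{theorem}

Section 3 provides two tools. The first, Theorem \ref{riesz}, is a Riesz product construction that has no counterpart for $p=2$. It extracts the linear term of a Riesz product, a device familiar from the theory of Sidon sets since Drury \cite{drury}. We have not found Theorem \ref{riesz} in the literature, although its proof is short and its ingredients are classical. The second tool replaces orthogonal projections by martingale differences. It is the argument of Rota and Burkholder, as used by Stein \cite{stein}.

In Section 4 we prove that $A_p(G)$ is weakly sequentially complete for every compact group. We also find a copy of $c_0$ in $A_p(G)$ for non-compact abelian groups, for groups with non-compact centre, and for discrete groups with an infinite abelian subgroup.

Section 5 deals with the topological centre. It is larger than $A_p(G)$ for those discrete groups. It equals $A_p(G)$ for every second countable amenable group with $\overline{[G,G]}$ not open, which extends the theorem of Lau and Losert to all $p$. The scheme of that proof, factoring functionals along a sparse sequence, is the usual one for topological centres \cite{LL,neufang}. The new point is that, for $p<2$, any bounded sequence of convolution operators can be modulated so that its terms act on essentially disjoint parts of a function.

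In Section 6 we obtain the isomorphic form of the results of \cite{FG2} on second countable groups, for all $p$.

Some cases remain outside our methods. We do not decide whether $A_p(SU(2))$ is sAir, we do not treat discrete groups whose abelian subgroups are all finite in Sections 4 and 5, and we do not reach $r=1$ in Theorem \ref{main}(3).

\section{Riesz products and unconditional series}

\begin{sdefinitions}\label{defs}
Throughout, $1<p<\infty$ and $q$ is the conjugate exponent. The group $G$ is locally compact, with identity $e$ and left Haar measure $|\cdot|$. For $f\in L^p(G)$ and $g\in L^q(G)$ put
\[c_{f,g}(x)=\int_G f(x^{-1}y)g(y)\,dy.\]
The space $A_p(G)$ consists of the sums $u=\sum_i c_{f_i,g_i}$ with $\sum_i\|f_i\|_p\|g_i\|_q<\infty$, and $\|u\|$ is the infimum of these numbers. It is a Banach algebra under pointwise multiplication, it lies in $C_0(G)$, and $\|u\|_\infty\le\|u\|$.

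We identify a bounded measure, or an integrable function, with the operator of left convolution by it, and write $\|\cdot\|_{p\to p}$ for the operator norm on $L^p(G)$. The dual of $A_p(G)$ is the algebra $PM_p(G)$, the weak$^*$-closure of $L^1(G)$ in $B(L^p(G))$. The pairing is $\la T,c_{f,g}\ra=\int (Tf)g$. For $m\in L^1(G)$ we have $\la m,u\ra=\int mu$ and $u\cdot m=um$.

For a compact set $V$ of positive measure, the function
\[\psi_V(x)=|xV\cap V|/|V|=c_{1_V,1_V}(x)/|V|\]
has norm one, is supported in $VV^{-1}$, and satisfies $0\le\psi_V\le1=\psi_V(e)$.

We need the following standard facts \cite{herz,derighetti}.
\begin{enumerate}
\item[(F1)] Composition with $x\mapsto x^{-1}$ is an isometric algebra isomorphism of $A_p(G)$ onto $A_q(G)$.
\item[(F2)] If $H$ is an open subgroup, extension by zero embeds $A_p(H)$ isometrically in $A_p(G)$. A function in $L^1(H)$ has the same operator norm on $L^p(H)$ as on $L^p(G)$.
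\item[(F3)] Some element of $A_p(G)$ equals $1$ near $e$. Every $u\in A_p(G)$ with $u(e)=0$ is a norm limit of elements vanishing near $e$.
\item[(F4)] If $G$ is amenable, then $\psi_V\to1$ uniformly on compact sets along a F\o lner net, and $\{m\in C_c(G):\|m\|_{p\to p}\le1\}$ is weak$^*$-dense in the unit ball of $PM_p(G)$.
\item[(F5)] If $\pi\colon G\to K$ is a continuous homomorphism into a compact group, $u\in A_p(G)$ and $v\in A_p(K)$, then $u\,(v\circ\pi)\in A_p(G)$, with norm at most $\|u\|\,\|v\|$.
\end{enumerate}
The last fact follows from H\"older's inequality and the identity $c_{f,g}\,(c_{a,b}\circ\pi)=\int_Kc_{fa_k,gb_k}\,dk$, where $a_k(y)=a(\pi(y)k)$ and $b_k(y)=b(\pi(y)k)$.
\end{sdefinitions}

\subsection{Riesz products}

Put
\[\kappa_p=\max\{ab^{p-1}-a^{p-1}b:\ a,b\ge0,\ a^p+b^p=1\}.\]
This constant, known from the theory of numerical ranges in $\ell^p$ \cite{MM}, is positive exactly when $p\neq2$. Given commuting elements $x_n$ and a finite set $S$ of indices, we write $x_S=\prod_{n\in S}x_n$.

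\begin{theorem}\label{riesz}
Let $p\neq2$, let $H$ be an abelian subgroup of $G$, and let $U$ be a compact neighbourhood of $e$ with $hUh^{-1}=U$ for all $h\in H$. Let $x_1,\dots,x_N\in H$ be such that the sets $x_SU$, $S\subseteq\{1,\dots,N\}$, are pairwise disjoint. Then, for all scalars $z_n$,
\[
\max_n|z_n|\le\Bigl\|\sum_{n=1}^Nz_n\,\delta_{x_n}*\psi_U\Bigr\|\le\kappa_p^{-1}\max_n|z_n|.
\]
\end{theorem}

\begin{proof}
The first inequality follows by evaluating at the points $x_n$. For the second we may assume, by convexity, that $|z_n|=1$ for all $n$.

Choose $a,b$ attaining $\kappa_p$, and put $\alpha=ab^{p-1}$ and $\beta=a^{p-1}b$. For $x\in H\setminus\{e\}$ and $w\in\T$ consider
\[f=a\delta_e+\bar wb\,\delta_x,\qquad g=a^{p-1}\delta_e+wb^{p-1}\delta_x.\]
These are unit vectors of $\ell^p(H)$ and $\ell^q(H)$. With $\check f(h)=f(h^{-1})$,
\[g*\check f=\delta_e+w\alpha\,\delta_x+\bar w\beta\,\delta_{x^{-1}}.\]
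Replacing $(a,b,w)$ by $(b,a,-w)$ gives $\delta_e-w\beta\,\delta_x-\bar w\alpha\,\delta_{x^{-1}}$ instead. Make the first choice with probability $\alpha/(\alpha+\beta)$ and the second with probability $\beta/(\alpha+\beta)$. The terms in $\bar w$ then cancel, and
\begin{equation}\label{twopoint}
\E\,(g*\check f)=\delta_e+\kappa_pw\,\delta_x.
\end{equation}

Fix $\zeta\in\T$. Choose such random pairs $(f_n,g_n)$ independently, with $x=x_n$ and $w=\zeta z_n$. Put $f=f_1*\dots*f_N$ and $g=g_1*\dots*g_N$. The sets $x_SU$ are disjoint, so $F=f*1_U$ and $F'=g*1_U$ satisfy $\|F\|_p\|F'\|_q=|U|$.

Conjugation by $h\in H$ preserves $U$. It therefore preserves Haar measure and the function $\psi_U$. Hence
\[
\frac{c_{F,F'}(y)}{|U|}=\sum_{h,h'}f(h)g(h')\,\psi_U(h'^{-1}yh)=\sum_{h,h'}f(h)g(h')\,\psi_U(hh'^{-1}y).
\]
This says that $g*\check f*\psi_U$ belongs to the unit ball of $A_p(G)$. Since $H$ is abelian, $g*\check f$ is the convolution of the independent factors $g_n*\check f_n$. Taking expectations and using \eqref{twopoint}, we get
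\[
\bigl\|(\delta_e+\kappa_p\zeta z_1\delta_{x_1})*\dots*(\delta_e+\kappa_p\zeta z_N\delta_{x_N})*\psi_U\bigr\|\le1\qquad(\zeta\in\T).
\]
Multiply by $\bar\zeta$ and integrate over $\T$. Only the linear term $\kappa_p\sum_nz_n\delta_{x_n}*\psi_U$ remains.
\end{proof}

On a discrete group, write $T(x)=\la T,\delta_x\ra$ for the kernel of $T\in PM_p(G)$. For $p=2$ and an infinite Sidon set $F$, the restrictions of these kernels to $F$ fill $\ell^2(F)$. For other exponents we obtain $\ell^1(F)$.

\begin{corollary}\label{sidon}
Let $G$ be discrete and abelian, and let $p\neq2$. A set $F\subseteq G$ is a Sidon set if and only if there is a constant $C$ such that
\[\sum_{x\in F}|T(x)|\le C\|T\|_{p\to p}\qquad(T\in PM_p(G)).\]
\end{corollary}

\begin{proof}
Theorem \ref{riesz}, with $U=\{e\}$, gives the inequality with $C=\kappa_p^{-1}$ for finite quasi-independent sets, that is, for sets whose subset products are all distinct. Bourgain \cite{bourgain} proved that for a Sidon set $F\not\ni e$ there is $\delta>0$ such that every finitely supported non-negative weight on $F$ has at least the proportion $\delta$ of its mass on a quasi-independent subset. Together with $|T(e)|\le\|T\|_{p\to p}$, this proves necessity.

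Conversely, the Riesz--Thorin theorem gives $t\in(0,1)$ with $\|m\|_{p\to p}\le\|m\|_1^{1-t}\|\widehat m\|_\infty^t$. For $m$ finitely supported in $F$, the inequality then yields $\|m\|_1\le C^{1/t}\|\widehat m\|_\infty$.
\end{proof}

\subsection{Auxiliary lemmas}

In this subsection $G$ is second countable. A measure is \emph{symmetric} if it is invariant under inversion.

\begin{lemma}\label{rota}
Let $\mu_1,\dots,\mu_N$ be symmetric probability measures on $G$. Put $Q_0=\delta_e$ and $Q_n=\mu_1*\dots*\mu_n*\mu_n*\dots*\mu_1$. Then
\[\Bigl\|\sum_{n=1}^Nz_n(Q_{n-1}-Q_n)\Bigr\|_{p\to p}\le B_p\max_n|z_n|,\]
where $B_p$ depends only on $p$.
\end{lemma}

\begin{proof}
This is Rota's dilation \cite{rota}. On $G\times G^N$, with the measure $dx\,d\mu_1(y_1)\cdots d\mu_N(y_N)$, put $X_0=x$ and $X_n=y_n\cdots y_1x$. By left invariance, $(X_n,y_1,\dots,y_N)$ has this same distribution. The $\sigma$-algebras $\mathcal F_n=\sigma(X_n,y_{n+1},\dots,y_N)$ decrease, and
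\[
\E[f(X_0)\mid\mathcal F_n]=(\mu_n*\dots*\mu_1*f)(X_n),\qquad
\E[h(X_n)\mid X_0]=(\mu_1*\dots*\mu_n*h)(X_0).
\]
Thus $(Q_n*f)(X_0)=\E\bigl[\E[f(X_0)\mid\mathcal F_n]\bigm| X_0\bigr]$. The lemma now follows from Burkholder's inequality for martingale transforms \cite{burkholder}, which holds on $\sigma$-finite measure spaces.
\end{proof}

\begin{definition}
A sequence $(a_n)$ of symmetric, absolutely continuous probability measures is \emph{fast} if its supports shrink to $\{e\}$ and the measures $b_n=a_n*a_n$ satisfy
\[\|a_j*b_n*a_j-b_n\|_1\le2^{-j}\qquad(n<j).\]
\end{definition}

Once $a_1,\dots,a_{j-1}$ are given, this inequality holds for every $a_j$ supported close enough to $e$. Fast sequences can therefore be built by induction, with further smallness requirements on the supports at each step.

\begin{lemma}\label{fast}
For a fast sequence, the differences $D_n=b_{n+1}-b_n$ satisfy
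\[\Bigl\|\sum_{n<N} z_nD_n\Bigr\|_{p\to p}\le(B_p+2)\max_n|z_n|.\]
\end{lemma}

\begin{proof}
Put $b_n'=a_N*\dots*a_n*a_n*\dots*a_N$ for $n\le N$. Telescoping gives $\|b_n'-b_n\|_1\le\sum_{j>n}2^{-j}=2^{-n}$. Apply Lemma \ref{rota} to $a_N,\dots,a_1$, in this order.
\end{proof}

We shall use the following remark without comment. If $\|\sum z_nT_n\|\le C\max|z_n|$ for all finite sums in a dual space, then $\sum z_nT_n$ converges weak$^*$ for every $z\in\ell^\infty$, with the same bound.

\section{Weak sequential completeness}

\begin{theorem}\label{compact}
If $G$ is compact, then $A_p(G)$ is weakly sequentially complete.
\end{theorem}

\begin{proof}
Let $(u_j)$ be weakly Cauchy, with weak$^*$-limit $\Phi\in A_p(G)^{**}$. The countably many functions $f,g$ needed to represent the $u_j$ are all invariant under some closed normal subgroup $N$ with $G/N$ metrizable. Averaging over $N$ shows that $A_p(G/N)$ embeds isometrically in $A_p(G)$. We may therefore assume that $G$ is metrizable.

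Take a fast sequence and put $D_0=b_1$. Fix $T\in PM_p(G)$. By Lemma \ref{fast}, the map $u\mapsto(\la TD_n,u\ra)_{n\ge0}$ is bounded from $A_p(G)$ to $\ell^1$. The coordinates add up to $\la T,u\ra$, because $b_n$ tends strongly to the identity. A weakly Cauchy sequence in $\ell^1$ converges in norm, so
\begin{equation}\label{schur}
\la\Phi,T\ra=\lim_j\sum_n\la TD_n,u_j\ra=\sum_n\la\Phi,TD_n\ra=\lim_n\la\Phi,Tb_n\ra.
\end{equation}

The dual of the space of compact operators on $L^p(G)$ is $L^p(G)\widehat\otimes L^q(G)$. By the Hahn--Banach theorem, $\Phi$ therefore agrees with some $u\in A_p(G)$ on the compact operators in $PM_p(G)$. Each $Tb_n$ is compact, and \eqref{schur} gives $\la\Phi,T\ra=\la T,u\ra$ for all $T$.
\end{proof}

\begin{theorem}\label{c0}
Let $p\neq2$. Suppose that $G$ has a closed, non-compact, abelian subgroup $H$ and a compact neighbourhood $U$ of $e$ invariant under conjugation by $H$. Then $A_p(G)$ contains a copy of $c_0$, and so is not weakly sequentially complete.
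\end{theorem}

\begin{proof}
Choose inductively $x_{n+1}\in H$ outside the compact sets $x_{S'}UU^{-1}x_S^{-1}$, where $S,S'\subseteq\{1,\dots,n\}$. The sets $x_SU$ are then pairwise disjoint. By Theorem \ref{riesz}, the functions $\delta_{x_n}*\psi_U$ are equivalent to the unit vector basis of $c_0$.
\end{proof}

The hypothesis holds when the centre of $G$ is not compact, and when $G$ is discrete and has an infinite abelian subgroup.

\section{Strong Arens irregularity}

\subsection{Discrete groups}

\begin{theorem}\label{discrete}
Let $p\neq2$, and let $G$ be a discrete group with an infinite abelian subgroup. There is an infinite set $F\subseteq G$ such that $A_p(G)$ is the topological direct sum of closed ideals
\[A_p(G)=c_0(F)\oplus I(F),\qquad I(F)=\{u\in A_p(G):u|_F=0\}.\]
Consequently $Z(A_p(G)^{**})$ contains $\ell^\infty(F)$, and $A_p(G)$ is not sAir.
\end{theorem}

\begin{proof}
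Let $F=\{x_n\}$ be the set constructed in Theorem \ref{c0} with $U=\{e\}$. By Theorem \ref{riesz}, $c_0(F)\subseteq A_p(G)$, with equivalent norms. Since $A_p(G)\subseteq c_0(G)$, multiplication by $1_F$ is a bounded projection onto $c_0(F)$. Its kernel is $I(F)$.

It follows that $A_p(G)^{**}=\ell^\infty(F)\oplus I(F)^{**}$ and that the two summands annihilate each other. The Arens product on $c_0(F)^{**}=\ell^\infty(F)$ is the pointwise product, so this summand is central.
\end{proof}

\begin{remark}
Let $G$ be infinite, discrete and abelian, and let $p\ne2$. The set $F$ above is a Sidon set. It is not in the coset ring, since otherwise $c_0(F)$ would be a closed subspace of $A(G)=L^1(\widehat G)$. Yet $1_F$ is a multiplier of $A_p(G)$. Cohen's idempotent theorem therefore fails for the multipliers of $A_p(G)$; compare Runde's positive results in the contractive case \cite{runde}. Moreover, every permutation of $F$ induces an automorphism of $A_p(G)$.
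\end{remark}

\subsection{Auxiliary lemmas}

In this subsection $1<p<2$, the group $G$ is second countable, and $\overline{[G,G]}$ is not open.

\begin{lemma}\label{homs}
Let $H$ be a compactly generated open subgroup of $G$. There are an infinite compact abelian group $K$ and continuous homomorphisms $\pi_n\colon H\to K$ such that, for every trigonometric polynomial $\theta$ on $K$,
\begin{equation}\label{equi}
\theta\circ\pi_n\longrightarrow\int_K\theta\qquad\text{weak$^*$ in }L^\infty(H).
\end{equation}
\end{lemma}

\begin{proof}
The image of $H$ in $G/\overline{[G,G]}$ is compactly generated, abelian and non-discrete. By the structure theorem for such groups, $H$ has an infinite compact abelian quotient $C$. Write its dual group $\Lambda$ additively. The quotient map sends $L^1(H)$ to $L^1(C)$. By the Riemann--Lebesgue lemma, it suffices to find homomorphisms $\pi_n\colon C\to K$ such that $\chi\circ\pi_n\to\infty$ in $\Lambda$ for each non-trivial character $\chi$ of $K$.

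Suppose first that $j\Lambda$ is infinite for every $j\ge1$. Exhaust $\Lambda$ by finite sets $\Lambda_n$. Since $n!\Lambda$ is infinite, there is $\gamma_n\in\Lambda$ with $j\gamma_n\notin\Lambda_n$ for $1\le|j|\le n$. Take $K=\T$ and $\pi_n=\gamma_n$.

Otherwise $\Lambda$ has bounded exponent, and it contains $\bigoplus_\N\Z/r\Z$ for some prime $r$. Take $K=(\Z/r\Z)^\N$, and let $\pi_n$ be the quotient map $C\to K$ followed by the $n$-th power of the shift.
\end{proof}

\begin{lemma}\label{gadget}
Let $K$ be an infinite compact abelian group and let $\varepsilon>0$. There are trigonometric polynomials $\theta$ and $v$ on $K$, both with mean zero, such that
\[\|\theta\|_{p\to p}=1,\qquad\|\theta\|_{2\to2}<\varepsilon,\qquad\|v\|_{A_p(K)}\le4,\qquad\int_K\theta v=1.\]
\end{lemma}

\begin{proof}
If no such $\theta$ existed, all changes of sign of the Fourier coefficients would be uniformly bounded on $L^p(K)$. Khintchine's inequality would give $\|f\|_2\le C\|f\|_p$ for all trigonometric polynomials $f$, which is false. Given $\theta$, take trigonometric polynomials $f,g$ with $\|f\|_p\|g\|_q\le2$ and $\int(\theta*f)g=1$. Put $v=c_{f,g}-\int c_{f,g}$.
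\end{proof}

The next lemma is a transference result of de Leeuw type.

\begin{lemma}\label{tensor}
Let $H$, $K$ and $\pi_n$ be as in Lemma \ref{homs}. Let $m\in C_c(H)$, let $\theta$ be a trigonometric polynomial on $K$, and let $1<r<\infty$. Then
\[\limsup_n\|m\,(\theta\circ\pi_n)\|_{r\to r}\le\|m\|_{r\to r}\,\|\theta\|_{r\to r}.\]
\end{lemma}

\begin{proof}
Let $a\in C_c(H)$ and a trigonometric polynomial $b$ on $K$ be densities of symmetric probability measures. For $f\in C_c(H)$, let $\widetilde f$ be the image of $f(x)\,dx$ on the graph of $\pi_n$, and put $R_nf=(a\otimes b)*\widetilde f$. Explicitly,
\[R_nf(x,k)=\int_Ha(y)\,b\bigl(k\,\pi_n(x)^{-1}\pi_n(y)\bigr)\,f(y^{-1}x)\,dy.\]
Expanding $b$ into characters and using \eqref{equi}, we see that
\[\beta_n=\sup_{k\in K}\int_Ha(y)\,b(k\pi_n(y))\,dy\longrightarrow1.\]
Jensen's inequality gives $\|R_nf\|_s^s\le\beta_n^{s-1}\|f\|_s^s$ for $1<s<\infty$.

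Put $m'=a*m*a$ and $\theta'=b*\theta*b$. For $f,g\in C_c(H)$, the symmetry of $a\otimes b$ gives
\[
\int_{H\times K}\bigl((m\otimes\theta)*R_nf\bigr)R_ng=\int\bigl((m'\otimes\theta')*\widetilde f\,\bigr)\,d\widetilde g=\int_H\bigl((m'\,(\theta'\circ\pi_n))*f\bigr)g.
\]
By Fubini's theorem, $\|m\otimes\theta\|_{r\to r}\le\|m\|_{r\to r}\|\theta\|_{r\to r}$. Hence
\[\|m'\,(\theta'\circ\pi_n)\|_{r\to r}\le\beta_n\|m\|_{r\to r}\|\theta\|_{r\to r}.\]
Finally, $a$ and $b$ can be chosen to make $\|m'-m\|_1$ and $\|\theta'-\theta\|_\infty$ arbitrarily small. Then $m'(\theta'\circ\pi_n)-m(\theta\circ\pi_n)$ is small in $L^1(H)$, uniformly in $n$.
\end{proof}

We now cut a function according to how concentrated it is. For $f\in L^p(G)$ and a compact set $W$, put
\[f_x(z)=f(zx),\qquad N_Wf(x)=\|f_x\|_{L^p(W)}.\]
By left invariance, $\|N_Wf\|_p=|W|^{1/p}\|f\|_p$. Fix a compact neighbourhood $U$ of $e$ and define, for $\lambda>0$,
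\[f^{>\lambda}=f\,1_{\{|f|>\lambda N_Uf\}},\qquad f^{\le\lambda}=f-f^{>\lambda}.\]

\begin{lemma}\label{levels}
For each compact set $L\subseteq G$ there is a constant $C_L$ such that, for all $T\in C_c(G)$ supported in $L$, all $f\in L^p(G)$ and all $\lambda>0$,
\begin{align*}
\|T*f^{>\lambda}\|_p&\le C_L\,\lambda^{1-p}\,\|T\|_\infty\,\|f\|_p,\\
\|T*f^{\le\lambda}\|_p&\le C_L\,\lambda\,\|T\|_{2\to2}\,\|f\|_p.
\end{align*}
\end{lemma}

\begin{proof}
All constants below depend only on $L$, $U$ and $p$. With $\Delta$ the modular function, we have $N_Uf(zx)=\Delta(z)^{-1/p}N_{Uz}f(x)$.

Cover $L^{-1}$ by finitely many compact sets $W$ with $WW^{-1}\subseteq U$. For $z\in W$ we have $W\subseteq Uz$, and so $N_Uf(zx)\ge c\,N_Wf(x)$. Thus $|f(zx)|>c\lambda N_Wf(x)$ wherever $f^{>\lambda}(zx)\neq0$, and therefore
\[\int_W|f^{>\lambda}(zx)|\,dz\le(c\lambda)^{1-p}N_Wf(x).\]
It follows that $|T*f^{>\lambda}|\le C\lambda^{1-p}\|T\|_\infty\sum_WN_Wf$ pointwise. This proves the first inequality.

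Now let $h=f^{\le\lambda}$. On $U$, the function $(T*h)_x=T*h_x$ depends only on the restriction of $h_x$ to $L^{-1}U$. On that set $|h_x|\le C\lambda N_{UL^{-1}U}f(x)$. Since $p<2$,
\[N_U(T*h)(x)\le C\|T*(h_x1_{L^{-1}U})\|_2\le C'\lambda\,\|T\|_{2\to2}\,N_{UL^{-1}U}f(x).\]
Take $L^p$-norms in $x$.
\end{proof}

\subsection{Non-discrete groups}

\begin{theorem}\label{sair}
Let $G$ be a second countable amenable group such that $\overline{[G,G]}$ is not open. Then $A_p(G)$ is sAir for every $p\in(1,\infty)$.
\end{theorem}

\begin{proof}
The case $p=2$ is in \cite{LL}, and by (F1) we may assume that $p<2$. Let $\Phi\in Z(A_p(G)^{**})$, with $\|\Phi\|\le1$. The unit ball $\mathcal B$ of $PM_p(G)$ is weak$^*$-metrizable, because $A_p(G)$ is separable.

\smallskip
\emph{Claim.} If $m_k\in\mathcal B\cap C_c(G)$ and $m_k\to R$ weak$^*$, then $\la\Phi,m_k\ra\to\la\Phi,R\ra$.
\smallskip

The claim implies the theorem. Indeed, let $R_k\to R$ weak$^*$ in $\mathcal B$. By (F4) and the claim, there are $m_k\in\mathcal B\cap C_c(G)$ within distance $1/k$ of $R_k$ and with $|\la\Phi,m_k-R_k\ra|<1/k$. Then $m_k\to R$, and a second use of the claim gives $\la\Phi,R_k\ra\to\la\Phi,R\ra$. So $\Phi$ is weak$^*$-continuous on $\mathcal B$, and $\Phi\in A_p(G)$ by the Krein--\v Smulian theorem.

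To prove the claim, it is enough to obtain convergence along some subsequence, since the same argument applies to any subsequence of $(m_k)$. Let $\phi_0$ be the element of the unit ball of $L^\infty(G)$ that represents the restriction of $\Phi$ to $L^1(G)$. Let $\phi_1,\phi_2,\dots$ be dense in the unit ball of $A_p(G)$.

\smallskip
\emph{Step 1.} We construct $T_k\in C_c(G)$, $v_k\in A_p(G)$, numbers $1=\lambda_0<\lambda_1<\cdots$ and a fast sequence $(a_k)$ such that, for every $k\ge1$:
\begin{enumerate}
\item[(a)] $\|T_k\|_{p\to p}\le2$ and $\|v_k\|\le4$;
\item[(b)] $\|T_k*f^{\le\lambda_{k-1}}\|_p$ and $\|T_k*f^{>\lambda_k}\|_p$ are at most $2^{-k}\|f\|_p$, for all $f\in L^p(G)$;
\item[(c)] $\|b_k*T_k\|_1$ and $\|b_{k+1}*T_k-T_k\|_1$ are at most $2^{-k}$;
\item[(d)] for $0\le i\le k$ and $l<k$, the integrals of $\phi_i(v_kT_k-m_k)$, $\phi_iv_kT_l$ and $\phi_iv_lT_k$ have modulus at most $2^{-k}$.
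\end{enumerate}

Suppose that $a_1,\dots,a_k$, $\lambda_{k-1}$ and all $T_l,v_l$ with $l<k$ have been chosen. Put $L=\supp m_k$. By (F4) there is a compact set $V$ with $\|\psi_Vm_k-m_k\|_1<2^{-k-1}$. Let $H$ be a compactly generated open subgroup containing $L\cup V$, and take $K$ and $\pi_n$ from Lemma \ref{homs}. Take $\theta$ and $v$ from Lemma \ref{gadget}, with $\varepsilon$ so small that $C_L\lambda_{k-1}\|m_k\|_1\,\varepsilon<2^{-k}$. We put
\[T_k=m_k\,(\theta\circ\pi_n),\qquad v_k=\psi_V\,(v\circ\pi_n),\]
both extended by zero outside $H$, where $n$ is still to be chosen.

For large $n$, condition (a) holds by Lemma \ref{tensor}, (F2) and (F5). So does the first half of (b), by Lemma \ref{tensor} with $r=2$ and Lemma \ref{levels}. As $n\to\infty$, \eqref{equi} shows that
\[
T_k\to0\ \text{ and }\ v_kT_k\to\psi_Vm_k\ \text{ weakly in }L^1(G),\qquad v_k\to0\ \text{ weak$^*$ in }L^\infty(G).
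\]
Hence (d) holds for large $n$. By \eqref{equi} again, $b_k*T_k\to0$ almost everywhere, and these functions are dominated by $\|\theta\|_\infty\,b_k*|m_k|$. This gives the first half of (c) for large $n$.

Fix such an $n$. Choose $\lambda_k>\lambda_{k-1}$ large enough for the second half of (b), using Lemma \ref{levels}. Then choose $a_{k+1}$ supported close enough to $e$ for the second half of (c) and for the sequence to be fast.

\smallskip
\emph{Step 2.} We show that $\|\sum z_kT_k\|_{p\to p}\le C\max|z_k|$ for all finite sums. Let $f\in L^p(G)$. The functions $f^{>\lambda_{k-1}}-f^{>\lambda_k}$ are restrictions of $f$ to disjoint sets. By (a) and (b),
\[\Bigl(\sum_k\|T_k*f\|_p^p\Bigr)^{1/p}\le2\|f\|_p+\sum_k2^{1-k}\|f\|_p=4\|f\|_p.\]
Let $(\epsilon_k)$ be independent random signs, let $|z_k|\le1$, and put $D_k=b_{k+1}-b_k$. Summing over a finite set of indices, we have
\[\sum_kz_k\,D_k*T_k*f=\E\Bigl[\Bigl(\sum_k\epsilon_kz_kD_k\Bigr)*\Bigl(\sum_l\epsilon_l\,T_l*f\Bigr)\Bigr].\]
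Since $p<2$,
\[\E\Bigl\|\sum_l\epsilon_l\,T_l*f\Bigr\|_p\le\Bigl(\sum_l\|T_l*f\|_p^p\Bigr)^{1/p}.\]
Lemma \ref{fast} now gives $\|\sum z_kD_k*T_k\|_{p\to p}\le4(B_p+2)$. Finally, $\|D_k*T_k-T_k\|_1\le2^{1-k}$ by (c), and the bound follows.

\smallskip
\emph{Step 3.} For $J\subseteq\N$ we can now form the weak$^*$-sum $T_J=\sum_{l\in J}T_l$. If $k\in J$ and $k\ge i$, then (d) gives
\begin{equation}\label{diag}
\Bigl|\sum_{l\in J}\int\phi_iv_kT_l-\int\phi_im_k\Bigr|\le(k+1)2^{-k}.
\end{equation}
For $i\ge1$ the sum in \eqref{diag} equals $\la v_k\cdot T_J,\phi_i\ra$. So, for every infinite $J$,
\begin{equation}\label{wstar}
v_k\cdot T_J\longrightarrow R\quad\text{weak$^*$, as $k\to\infty$ in }J.
\end{equation}

For $i=0$ the sum need not equal $\la\Phi,v_k\cdot T_J\ra$. However, the difference
\[\nu_k(J)=\la\Phi,v_k\cdot T_J\ra-\sum_{l\in J}\int\phi_0v_kT_l\]
is a bounded, finitely additive function of $J$ that vanishes on finite sets. Take an uncountable family of infinite subsets of $\N$ with pairwise finite intersections. Each $\nu_k$ vanishes on all but countably many of its members. Hence there is an infinite $J$ with $\nu_k(J)=0$ for all $k$. For this $J$, \eqref{diag} gives
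\begin{equation}\label{phival}
\la\Phi,v_k\cdot T_J\ra-\la\Phi,m_k\ra\longrightarrow0\quad\text{as $k\to\infty$ in }J.
\end{equation}

Let $\Psi$ be the weak$^*$-limit of $(v_k)$ along a free ultrafilter $\mathcal U$ on $J$. By \eqref{wstar}, $\Psi\sq T_J=R$. Since $\Phi$ is central, \eqref{phival} yields
\[
\la\Phi,R\ra=\la\Phi\sq\Psi,T_J\ra=\la\Psi\sq\Phi,T_J\ra=\lim_{\mathcal U}\la\Phi,v_k\cdot T_J\ra=\lim_{\mathcal U}\la\Phi,m_k\ra.
\]
This proves the claim.
\end{proof}

Theorem \ref{sair} applies to all non-discrete second countable abelian groups, and to all non-trivial connected solvable Lie groups.

\section{Extreme non-Arens regularity}

The sequences in the next lemma play the part of the weak bounded approximate identities and weak TI-nets of \cite{FG2}, and the functionals $D_n$ replace their support projections.

\begin{lemma}\label{criterion}
Let $(u_n)$ be a sequence in the unit ball of a commutative Banach algebra $\mA$. Assume either that $\lim_m\|u_nu_m-u_n\|=0$ for all $n$, or that $\lim_m\|u_nu_m-u_m\|=0$ for all $n$. Suppose that $D_j\in\mA^*$ satisfy $\|\sum z_jD_j\|\le C\max|z_j|$ for all finite sums, and that
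\begin{equation}\label{biorth}
\lim_n\sum_j|\la D_j,u_n\ra-\delta_{jn}|=0.
\end{equation}
Then $\mA^*/\W(\mA)$ contains an isomorphic copy of $\ell^\infty$.
\end{lemma}

\begin{proof}
Let $W\in\W(\mA)$, and let $\mathcal U$ and $\mathcal V$ be free ultrafilters on $\N$. Under either assumption, the two iterated limits of $\la W,u_nu_m\ra$ along them are $\lim_{\mathcal U}\la W,u_n\ra$ and $\lim_{\mathcal V}\la W,u_m\ra$. These must agree, so $\la W,u_n\ra$ converges to some number $t$.

Split $\N$ into infinite sets $N_0,N_1,N_2,\dots$. Given $y\in\ell^\infty$, let $z$ be $0$ on $N_0$ and $y_i$ on $N_i$ for $i\geq1$, and put $T_y=\sum_jz_jD_j$. Then $\|T_y\|\le C\|y\|_\infty$. By \eqref{biorth}, $\la T_y,u_n\ra-z_n\to0$. Hence
\[\|T_y-W\|\ge\max\{|t|,|y_i-t|\}\ge|y_i|/2\qquad(i\ge1).\]
So the distance from $T_y$ to $\W(\mA)$ is at least $\|y\|_\infty/2$.
\end{proof}

\begin{theorem}\label{enar}
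Let $1<p<\infty$ and let $G$ be second countable. Suppose that $G$ is not discrete, or that $G$ is discrete and has an infinite amenable subgroup. Then, for every $\varepsilon>0$, $A_p(G)$ is $r$-enAr for some $r\le1+\varepsilon$.
\end{theorem}

\begin{proof}
Suppose first that $G$ is not discrete. We choose alternately the terms of a fast sequence $(a_n)$ and functions $u_n=\psi_{V_n}$, where the $V_n$ are compact neighbourhoods shrinking to $\{e\}$. Each $b_j$ is absolutely continuous, and each $u_n$ is continuous with $u_n(e)=1$. We can therefore arrange that
\[\la b_j,u_n\ra\le4^{-n}\quad(j\le n),\qquad\la b_j,u_n\ra\ge1-4^{-j}\quad(j>n).\]
By (F3), $\lim_m\|u_nu_m-u_m\|=0$. The differences $D_j=b_{j+1}-b_j$ satisfy the required bound by Lemma \ref{fast}, and the sum in \eqref{biorth} is at most $(n+3)4^{-n}$.

Suppose now that $G$ is discrete, with an infinite amenable subgroup $H$. We choose alternately finite sets $V_n\subseteq H$ and uniform measures $\mu_n$ on finite symmetric subsets of $H$, and define $Q_n$ as in Lemma \ref{rota}. By amenability, we can take $u_n=\psi_{V_n}$ to be at least $1-4^{-n}$ on the supports of $Q_0,\dots,Q_{n-1}$ and of $u_1,\dots,u_{n-1}$. Since $\|Q_n\|_\infty\le1/|\supp\mu_n|$, we can then take $\mu_n$ so that $\la Q_n,u_m\ra\le4^{-n}$ for $m\le n$. Now $\lim_m\|u_nu_m-u_n\|=0$, because $u_n$ has finite support. The differences $D_j=Q_{j-1}-Q_j$ satisfy the required bound by Lemma \ref{rota}, and the sum in \eqref{biorth} is again at most $(n+3)4^{-n}$.

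In both cases Lemma \ref{criterion} embeds $\ell^\infty$ in $PM_p(G)/\W(A_p(G))$. By Partington's theorem \cite{partington}, a space isomorphic to $\ell^\infty$ contains a copy of $\ell^\infty$ with distortion at most $1+\varepsilon$. Since $A_p(G)$ is separable, $PM_p(G)$ embeds isometrically in $\ell^\infty$. Composing these embeddings finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statement (1) follows from Theorem \ref{compact} and from Theorem \ref{c0} with $H=G$. Statement (2) follows from Theorems \ref{discrete} and \ref{sair}. Statement (3) is a case of Theorem \ref{enar}.
\end{proof}

\begin{corollary}
Let $p\neq2$. The algebras $A_p(\T)$, $A_p(\R)$ and $A_p(\Z)$ are all extremely non-Arens regular. Moreover,
\begin{enumerate}
\item $A_p(\T)$ is weakly sequentially complete and sAir;
\item $A_p(\R)$ is sAir but not weakly sequentially complete;
\item $A_p(\Z)$ is neither weakly sequentially complete nor sAir.
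\end{enumerate}
\end{corollary}

\end{document}
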